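\documentclass[10pt, conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Credit Default Prediction with Noisy Projected Quantum Features in Almost Linear Classical Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Small gains in default prediction matter to lenders, and a recent study obtained such a gain from ensembles that use projected quantum features of a Heisenberg circuit.
It left open whether these features can be computed classically as the noisy circuits grow.
We prove that they can, at every width and depth.
On a qubit chain with noise rate $\gamma$ and random product inputs, a feature can be computed to root-mean-square error $\eps$ in time $\exp(O(\sqrt{\gamma^{-1}\log(1/\eps)}))$.
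The exponent is the square root of that in the best earlier bounds.
The result covers arbitrary gates under contracting unital noise, and Heisenberg gates with arbitrary data under non-unital noise such as amplitude damping.
For arbitrary gates, a power smaller than the square root would solve 3-SAT with $\mu$ clauses in time $\exp(\mu^{1-\Omega(1)})$.
For depolarizing noise of fixed rate we also remove the randomness of the input, and we sample the full $n$-qubit measurement record in time $n^{1+o(1)}$, where earlier samplers need $n^{O(1/\gamma)}$.
In that model, any ensemble gain is therefore attained classically in time almost linear in the number of measured bits.
All results are theoretical.
\end{abstract}

\begin{IEEEkeywords}
quantum machine learning, projected features, classical simulation, noisy circuits, credit default prediction
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}
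A card issuer that considers a quantum model for default risk needs to know whether the model ranks customers better, and whether the improvement requires a quantum processor.
Ferenczi \emph{et al.}~\cite{ferenczi} studied the first question.
They encoded customer records in a Heisenberg circuit on a qubit chain and used single-qubit expectation values as projected quantum features (PQFs).
Ensembles of the resulting classifier with a classical one raised the Composite Default Risk (CDR) metric by 41 basis points in simulation and by 9 to 18 on hardware.
They posed the second question as an open problem: can the features of a device without fault tolerance be approximated classically as the scale increases?

Existing theory gives a partial answer.
Under depolarizing noise of rate $\gamma$, the classical cost is a polynomial in $1/\eps$ whose degree grows like $1/\gamma$, while the device needs about $\eps^{-2}$ shots.
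This leaves room for a polynomial quantum speedup of very high degree.
The available guarantees also exclude amplitude damping when the gates are fixed by the data.

We close both gaps for these feature maps.
Our cost per feature is $\exp(O(\sqrt{\gamma^{-1}\log(1/\eps)}))$, which at fixed $\gamma$ is smaller than every power of $1/\eps$.
We also reproduce the correlated shot noise of the device, and with it the whole training and scoring pipeline.
The improvement over~\cite{ferenczi} is that the gain of the noisy ensemble, at any scale, is obtained without quantum hardware.
We ran no experiments and do not claim a higher measured CDR value.

Section~\ref{sec:survey} reviews related work, and Section~\ref{sec:background} fixes the model.
Section~\ref{sec:algorithm} builds the algorithm.
Section~\ref{sec:results} states and proves the results, and Section~\ref{sec:conclusion} discusses their limits.

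\section{Previous research survey}\label{sec:survey}
Projected quantum models were introduced in~\cite{huang}.
Shallow instances are easy to simulate by the standard light-cone argument, and locality has been used for a fast GPU implementation of the Heisenberg map~\cite{gpu}.
For example, 174 features placed in successive layers on 101 qubits fill four layers, which is consistent with the gate counts in~\cite{ferenczi}.
Each PQF then depends on at most eight qubits.
This cost is exponential in the depth, so the open problem concerns deeper maps.

Pauli path methods were first analysed for random circuits~\cite{aharonov,angrisani24}.
Schuster \emph{et al.}~\cite{schuster} treated arbitrary circuits with depolarizing noise and random inputs.
The strongest bound we know in that setting is due to Angrisani, Puig, Teng and Holmes~\cite{angrisani26}.
On a chain, the fact that noise limits the useful depth also gives polynomial algorithms~\cite{yan}.
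Nelson \emph{et al.}~\cite{nelson} gave a polynomial-time sampler for lattice circuits above a constant depth.
We borrow their block expansion and their use of hypercontractivity.

For non-unital noise, efficient algorithms are known for random gates~\cite{angrisani25} and for IQP circuits~\cite{shravan}.
For arbitrary fixed gates, random inputs do not suffice unless $\mathrm{BPP}=\mathrm{BQP}$~\cite[App.~F]{angrisani25}.
Some property of the gates is therefore needed.
We use the invariance of identical product states under partial swaps, which is familiar from quantum homogenization~\cite{ziman}.

Our summation method comes from combinatorial enumeration.
Zbarsky~\cite{zbarsky} counted self-avoiding walks by inclusion--exclusion over sparse cuts, and Nederlof~\cite{nederlof} developed related methods for planar patterns.
Tu~\cite{tu} computed Ising series with recursive sparse cuts and obtained the exponent of Lemma~\ref{lem:sparse}.
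That lemma adapts these ideas to general tensors.
To our knowledge they have not been applied to noisy circuits, and the bounds of Section~\ref{sec:results} are new.

\section{Background}\label{sec:background}

\subsection{Data and evaluation criteria}
Each customer record determines a circuit on $n$ qubits, applied to a product state $\rho$.
A \emph{feature} is the output expectation $f$ of a single-qubit Pauli operator $O$, so each record has $3n$ features.
In~\cite{ferenczi} the factors of $\rho$ are drawn once from the Haar measure.
We call $\rho$ a \emph{random product input} if it is a product state drawn independently of the circuit, with $\mathbb{E}\rho=I/2^n$.
The algorithm is told which state was drawn.
Nothing is assumed about the records.

The CDR metric averages the normalized Gini coefficient and the share of defaults found in the top $4\%$ of scores.
Neither it nor boosted-tree training is continuous in the features.
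We therefore compare pipelines by the probability that their outputs are identical.

Time counts arithmetic operations, with random access to the circuit description.
The lattice dimension $D$ is fixed.
Constants in $O(\cdot)$ depend only on $D$, and those in $O_\gamma(\cdot)$ may also depend on $\gamma$.
We write $\|A\|_p=(2^{-n}\Tr|A|^p)^{1/p}$, and $\|A\|_{\rm tr}=\Tr|A|$.

\subsection{Circuits and noise}
The qubits occupy a box in $\mathbb{Z}^D$, and a \emph{chain} is the case $D=1$.
Layer $t=1,\dots,d$ applies disjoint one-qubit and nearest-neighbour two-qubit unitaries, followed by a channel $\cN_{j,t}$ on every qubit $j$.
Idle qubits receive identity gates.
The Heisenberg map uses the gates
\begin{equation}\label{eq:heis}
e^{-i\theta(XX+YY+ZZ)}=e^{i\theta}e^{-2i\theta\,\mathrm{SWAP}},
\end{equation}
where each $\theta$ is a scaled data value.
We allow arbitrary angles and arbitrary $d$, which covers any number of features and repetitions.

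Let $0<\gamma\le1$.
A qubit channel $\cN$ is \emph{$\gamma$-contracting} if $\|\cN(Y)\|_{\rm tr}\le e^{-\gamma}\|Y\|_{\rm tr}$ for every traceless Hermitian $Y$.
We use three models.
\begin{itemize}
\item[(U)] The gates are arbitrary. Each $\cN_{j,t}$ is unital and $\gamma$-contracting.
\item[(P)] This is the special case of (U) in which each channel is depolarizing, $\Delta(\sigma)=e^{-\gamma}\sigma+(1-e^{-\gamma})\Tr(\sigma)I/2$.
\item[(H)] All non-identity gates have the form~\eqref{eq:heis}. The channel $\cN_{j,t}=\cN_t$ is the same on all qubits of a layer and is $\gamma$-contracting. It need not be unital.
\end{itemize}
Model (H) includes amplitude damping with decay probability $1-e^{-2\gamma}$.

\section{Details of the classical algorithm}\label{sec:algorithm}
We write the evolved observable as a polynomial in a noise parameter and show that $O(\gamma^{-1}\log(1/\eps))$ coefficients suffice.
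Each coefficient is a sum over exponentially many paths, which we evaluate without listing them.
Throughout, $q=e^{-\gamma/2}$.

\subsection{Algorithm specific components}

\subsubsection{Reference states}
Put $\sigma_0=I/2$ and $\sigma_t=\cN_{j,t}(\sigma_{t-1})$.
In every model $\sigma_t$ is independent of $j$ and of the data, so these states are computed once, in time $O(d)$.
The gates of layer $t$ commute with $\sigma_{t-1}^{\otimes n}$.
In (U) this holds because $\sigma_t=I/2$, and in (H) it follows from~\eqref{eq:heis}.

Suppose some $\sigma_t$ is pure, and take the first such $t$.
Every state is dominated by a multiple of $\sigma_{t-1}$, so $\cN_t$ maps every state to $\sigma_t$.
The output is then $\sigma_d^{\otimes n}$, and all features are known.
We may thus assume that each $\sigma_t$ is invertible.

For an invertible state $\sigma$, let $\Gamma_\sigma(A)=\sigma^{1/2}A\sigma^{1/2}$ and $\langle B,A\rangle_\sigma=\Tr(B^\dagger\Gamma_\sigma(A))$.
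Let $\|\cdot\|_{[t]}$ be the norm of this inner product for $\sigma_t^{\otimes n}$.
Then $\|\cdot\|_{[0]}=\|\cdot\|_2$, and Cauchy--Schwarz gives $\|O\|_{[d]}\le1$ for a Pauli operator $O$.
Define
\[
\mathcal{E}_t(A)=\Tr(\sigma_tA)I,\qquad
\mathcal{M}_{j,t}(z)=\mathcal{E}_t+z(\cN_{j,t}^\dagger-\mathcal{E}_t).
\]
Evolve an observable $O$ backwards through the circuit, with each $\cN_{j,t}^\dagger$ replaced by $\mathcal{M}_{j,t}(z)$.
The result is an operator polynomial $F(z)=\sum_wF_wz^w$, and $f=\Tr(\rho F(1))$.

\begin{lemma}\label{lem:disk}
In models (U) and (H), $\|F(z)\|_2\le\|O\|_{[d]}$ for every operator $O$ and every complex $z$ with $|z|\le1/q$.
\end{lemma}
\begin{proof}
Fix $j,t$ and write $\cN=\cN_{j,t}$, $\sigma=\sigma_{t-1}$ and $\tau=\sigma_t$.
We first show that
\begin{equation}\label{eq:contract}
\|\cN^\dagger A\|_\sigma\le q\|A\|_\tau\quad\text{if }\Tr(\tau A)=0.
\end{equation}
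This comparison of contraction coefficients is known (see~\cite{temme,hiai}), and we include a proof.

The map $\mathcal{K}=\Gamma_\tau^{-1}\cN\Gamma_\sigma\cN^\dagger$ satisfies $\langle B,\mathcal{K}A\rangle_\tau=\langle\cN^\dagger B,\cN^\dagger A\rangle_\sigma$.
It is therefore self-adjoint and positive semidefinite.
It fixes $I$ and preserves Hermiticity, so the orthogonal complement of $I$ has a basis of Hermitian eigenvectors.
Let $A$ be one, with eigenvalue $\lambda$.
Then $Y=\Gamma_\tau A$ is traceless and Hermitian.
The Petz map $\mathcal{R}=\Gamma_\sigma\cN^\dagger\Gamma_\tau^{-1}$ is a channel, and $\cN(\mathcal{R}Y)=\lambda Y$.
Hence
\[
\lambda\|Y\|_{\rm tr}\le e^{-\gamma}\|\mathcal{R}Y\|_{\rm tr}\le q^2\|Y\|_{\rm tr},
\]
which proves~\eqref{eq:contract}.

If $\Tr(\tau A)=0$, then $\Tr(\sigma\cN^\dagger A)=0$, and $\mathcal{M}_{j,t}(z)$ sends $aI+A$ to $aI+z\cN^\dagger A$.
Both sums are orthogonal.
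By~\eqref{eq:contract}, $\mathcal{M}_{j,t}(z)$ is a contraction between the two Hilbert spaces when $|z|\le1/q$.
Its tensor product over $j$ is then a contraction from $\|\cdot\|_{[t]}$ to $\|\cdot\|_{[t-1]}$.
The gates of layer $t$ preserve $\|\cdot\|_{[t-1]}$, since they commute with $\sigma_{t-1}^{\otimes n}$.
Composing the layers proves the lemma.
\end{proof}

\subsubsection{Truncation}
We truncate $F$ with the classical weights for approximating bounded analytic functions~\cite{babenko}:
\begin{equation}\label{eq:trunc}
\widetilde F_\ell=\sum_{w<\ell}\bigl(1-q^{2(\ell-w)}\bigr)F_w .
\end{equation}

\begin{lemma}\label{lem:trunc}
For every $\ell\ge1$, $\|F(1)-\widetilde F_\ell\|_2\le q^\ell\|O\|_{[d]}$.
\end{lemma}
\begin{proof}
The Poisson kernel $P(\phi)=\sum_{k\in\mathbb{Z}}q^{|k|}e^{ik\phi}$ is positive and has mean one.
Comparing coefficients gives
\begin{align*}
F(1)-\widetilde F_\ell&=q^\ell\sum_wq^{|w-\ell|}q^{-w}F_w\\
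&=q^\ell\int_0^{2\pi}P(\phi)e^{-i\ell\phi}F(e^{i\phi}/q)\,\frac{d\phi}{2\pi}.
\end{align*}
Apply Lemma~\ref{lem:disk} under the integral.
\end{proof}

\subsubsection{Paths}\label{sec:paths}
The \emph{wire} $(j,t)$ is qubit $j$ after layer $t$, where the \emph{level} $t$ runs from $0$ to $d$.
On this wire we use the operator basis formed by the \emph{blank} label $I$ and the three \emph{active} labels $P-\Tr(\sigma_tP)I$, for $P\in\{X,Y,Z\}$.
A \emph{path} gives a label to every wire.
Expanding each layer in these bases writes $\Tr(\rho F(z))$ as a sum over paths.

The map $\mathcal{M}_{j,t}(z)$ fixes the blank label and sends an active label to $z$ times a combination of active labels of level $t-1$.
A gate fixes its all-blank label.
It also preserves the span of its other labels, because that span consists of the operators with mean zero in the reference state.
So every path of nonzero weight has the following properties.
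\begin{itemize}
\item[(i)] Its degree in $z$ is the number of active wires at levels $t\ge1$.
\item[(ii)] A gate has an active wire above it if and only if it has one below it.
\end{itemize}
By (ii), active wires stay in the backward light cone.
From one level to the next lower one, their number at most doubles and cannot drop to zero.

The path sum is a tensor network on a box in $\mathbb{Z}^{D+1}$ that contains the light cone.
Wire $(j,t)$ is the edge between vertices $(j,t)$ and $(j,t+1)$.
Row $0$ holds the expectations of the labels in the factors of $\rho$, and row $d+1$ holds the coefficients of $O$.
For a gate on $j,j'$ in layer $t$, vertex $(j',t)$ copies its two wire labels onto the edge joining it to $(j,t)$.
That edge has 16 labels and is blank when both wires are.
Vertex $(j,t)$ holds the matrix element of the gate together with its noise.
A one-qubit gate uses a single vertex, and unused edges are forced to be blank.
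A path with $k$ active wires has at most $3k$ active edges.

\subsubsection{Sparse contraction}

\begin{lemma}\label{lem:sparse}
Consider a tensor network over a commutative ring, on a box in $\mathbb{Z}^{D+1}$ with all sides at most $m$.
Suppose each edge has at most 16 labels, of which one is blank and the rest are active.
The total weight of the labelings with at most $m$ active edges can be computed with $\exp(O(m^{D/(D+1)}))$ ring operations.
\end{lemma}
\begin{proof}
Take a sub-box $B$ with fixed labels on the edges that leave it.
Let $Z(B)$ be the sum, over the labelings of its interior edges, of the product of its tensors times $\zeta^{k}$, where $k$ counts the active interior edges.
We compute $Z(B)$ modulo $\zeta^{m+1}$ by recursion.
The answer is the sum of the coefficients for the whole box.
Let $r=m^{1/(D+1)}$, and let $a$ be the longest side of $B$.

If $a\le4r$, contract the vertices in lexicographic order.
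At most $(D+1)a^D$ interior edges are open at any time, so the cost is $\exp(O(r^D))$.

If $a>4r$, slice $B$ along a longest axis.
For each integer $c\in[a/4,3a/4]$, \emph{cut} $c$ is the set of edges between slices $c$ and $c+1$.
There are at least $a/4$ cuts, and they are disjoint.
Call a labeling $\lambda$ of a cut \emph{light} if its number $|\lambda|$ of active edges is at most $4m/a$.
A labeling of $B$ with at most $m$ active interior edges has a nonempty set $\mathcal{L}$ of light cuts, so
\[
\sum_{\emptyset\ne S\subseteq\mathcal{L}}(-1)^{|S|-1}=1 .
\]
Insert this identity in $Z(B)$ and sum first over $S$ and the light labelings of its cuts.
Once these are fixed, the slabs between the cuts are independent and carry no further constraint.

Write $Z(c',\lambda';c,\lambda)$ for the value of the slab between two labeled cuts.
Write $Z_-(c,\lambda)$ and $Z_+(c,\lambda)$ for the parts of $B$ before and after a cut.
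Grouping the sets $S$ by their last cut gives, modulo $\zeta^{m+1}$,
\begin{align*}
Z(B)&=\sum_{c,\lambda}W(c,\lambda)Z_+(c,\lambda),\\
W(c,\lambda)&=\zeta^{|\lambda|}\Bigl[Z_-(c,\lambda)\\
&\qquad-\sum_{c'<c,\,\lambda'}W(c',\lambda')Z(c',\lambda';c,\lambda)\Bigr],
\end{align*}
where all cut labelings are light.
If a cut has $M$ light labelings, this takes at most $3(aM)^2$ recursive calls, with $\poly(m)$ further work per call.
In each call the sliced side is at most $3a/4$.

A cut has at most $a^D$ edges, so $M\le\xi^{-4m/a}(1+16\xi)^{a^D}$ for every $\xi\in(0,1]$.
Put $u=a/r>4$ and take $\xi=u^{-(D+1)}$.
Then
\[
\ln M\le r^D\,\frac{4(D+1)\ln u+16}{u}=O(r^Du^{-1/2}).
\]
Along a branch of the recursion, the successive values of $u$ for one axis shrink by a factor of at least $4/3$ and remain above $4$.
The branch therefore has length $O(\log m)$, and the sum of $u^{-1/2}$ along it is $O(1)$.
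The product of the branching numbers is at most $\exp(O(r^D+\log^2m))=\exp(O(r^D))$, which proves the lemma.
\end{proof}

\subsubsection{Hypercontractivity}
For fixed inputs we use King's theorem~\cite{king}: if $1<p_1\le p_2<\infty$ and $p_2-1\le e^{2\gamma}(p_1-1)$, then $\|\Delta^{\otimes n}(A)\|_{p_2}\le\|A\|_{p_1}$.
Gates preserve all these norms.
Let $\Psi$ be the backward evolution through $s$ layers in model (P), and let $p=1+e^{2\gamma s}$, with conjugate exponent $p'=1+e^{-2\gamma s}$.
Iterating the theorem gives
\begin{equation}\label{eq:hyper}
\|\Psi A\|_2\le\|A\|_{p'},\qquad
\|\Psi A\|_\infty\le2^{\nu/p}\|A\|_2 ,
\end{equation}
where $\Psi A$ is supported on $\nu$ qubits.
The second bound also uses $\|\cdot\|_\infty\le2^{\nu/p}\|\cdot\|_p$.

\subsection{End-to-end architecture}\label{sec:end}
For each record and each feature, the algorithm takes three steps.
\begin{itemize}
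\item Set $\ell=\lceil2\gamma^{-1}\ln(1/\eps)\rceil$.
\item If $d\ge\ell$, return $(1-q^{2\ell})\Tr(\sigma_dO)$.
\item Otherwise apply Lemma~\ref{lem:sparse} to the light-cone network, with $m=9\ell$ and the ring $\mathbb{R}[z]/(z^\ell)$. Combine the coefficients as in~\eqref{eq:trunc}.
\end{itemize}
Scaling, classifier training and ensembling are unchanged.
The network has $\poly(\ell)$ vertices and bounded entries.
It suffices to round the entries to $\poly(\ell)$ bits and then compute exactly, so the bit cost is larger by only a factor $\poly(\ell)$.

\section{Results}\label{sec:results}

\subsection{Classical benchmarks}
Table~\ref{tab:bench} compares our bounds with earlier ones on a chain.
The algorithms of~\cite{schuster,angrisani26} allow arbitrary connectivity, which ours do not.
The bound of~\cite{angrisani26} can also be better when the gate angles tend to zero together with $\gamma$.
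The sampler of~\cite{nelson} gives relative error and works in every dimension.

\begin{table*}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|l|l|}
\hline
\textbf{Method} & \textbf{Task} & \textbf{Noise} & \textbf{Product input} & \textbf{Time on a chain}\\
\hline
Pauli paths~\cite{schuster} & feature & depolarizing & random & $\poly(n)\,\eps^{-O(\gamma^{-2}\log(1/\gamma))}$\\
Sparse Pauli propagation~\cite{angrisani26} & feature & depolarizing & random & $(n/\eps)^{O(1+\theta/\gamma)}$\\
Theorem~\ref{thm:main} & feature & (U) or (H) & random & $\exp(O(\sqrt{\gamma^{-1}\log(1/\eps)}))$\\
\hline
Depth cutoff, cf.~\cite{yan} & feature & depolarizing & any & $\eps^{-O(1/\gamma)}$\\
Theorem~\ref{thm:fixed} & feature & depolarizing & any & $\eps^{-o(1)}$\\
\hline
Depth cutoff, cf.~\cite{yan} & sample & depolarizing & any & $(n/\delta)^{O(1/\gamma)}$\\
Cluster expansion~\cite{nelson} & sample & depolarizing & any & $(n/\delta)^{O(\min\{d,\gamma^{-2}\})}$\\
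Theorem~\ref{thm:sample} & sample & depolarizing & any & $n\,(n/\delta)^{o(1)}$\\
\hline
\end{tabular}
\caption{Classical running times for error $\eps$ or total variation distance $\delta$. Here $\theta$ bounds the gate angles. In the last five rows $\gamma$ is fixed.}
\label{tab:bench}
\end{table*}

\subsection{Features for random inputs}

\begin{theorem}\label{thm:main}
Consider a circuit of any width and depth in model (U) or (H), with a random product input, and let $0<\eps\le1/e$.
The deterministic algorithm of Section~\ref{sec:end} returns $\hat f$ with $\mathbb{E}|\hat f-f|^2\le\eps^2$.
Given the reference states, its time is
\[
\exp\Bigl(O\bigl((\gamma^{-1}\ln(1/\eps))^{D/(D+1)}\bigr)\Bigr).
\]
\end{theorem}
\begin{proof}
We check that $\hat f=\Tr(\rho\widetilde F_\ell)$.
The all-blank path gives $F_0=\Tr(\sigma_dO)I$.
By (i) and (ii), every other path has degree at least $d$.
This settles the case $d\ge\ell$.

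Let $d<\ell$.
The light cone fits in a box with sides at most $2d+2\le9\ell$.
A path of degree less than $\ell$ has at most $2\ell$ active wires at level $0$, hence at most $3\ell$ in total, and at most $9\ell$ active edges.
Lemma~\ref{lem:sparse} therefore returns $\Tr(\rho F(z))$ modulo $z^\ell$ in the stated time.

For $A=F(1)-\widetilde F_\ell$, Lemma~\ref{lem:trunc} gives
\[
\mathbb{E}|\Tr(\rho A)|^2\le\mathbb{E}\Tr(\rho A^\dagger A)=\|A\|_2^2\le q^{2\ell}\le\eps^2.\qedhere
\]
\end{proof}

On a chain, the arithmetic--geometric mean inequality bounds this time by $e^{O(1/(a\gamma))}\eps^{-a}$ for every $a>0$.
The noise rate thus affects only a prefactor, and no longer the degree in $1/\eps$.
The time also stays polynomial in $1/\eps$ when $\gamma$ decreases like $1/\log(1/\eps)$.

Ferenczi \emph{et al.} also asked whether the signal survives in larger systems.
Lemma~\ref{lem:trunc}, applied to $O-\Tr(\sigma_dO)I$ with $\ell=d$, gives $\mathbb{E}|f-\Tr(\sigma_dO)|^2\le e^{-\gamma d}$.
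So the data-dependent part of a Heisenberg feature decays exponentially with depth, uniformly in the width, even under non-unital noise.

\subsection{Fixed inputs and finite shots}
For depolarizing noise, the input need not be random.
The next two results therefore also cover feature maps that encode data in the initial state.

\begin{theorem}\label{thm:fixed}
In model (P), let $L=\ln(1/\eps)\ge2$.
For every circuit and every product input, a feature can be computed deterministically to within $\eps$ in time $\exp(O_\gamma(L^{D/(D+1)}\log^DL))$.
\end{theorem}
\begin{proof}
The light cone contains at most $\nu=(2d+1)^D$ qubits.
Let $s=\lceil\ln\nu/(2\gamma)\rceil$ and $\ell=\lceil2\gamma^{-1}\ln(2/\eps)\rceil$.
If $d\le s$, then $d=O_\gamma(1)$ and we simulate the light cone directly.
Otherwise apply the truncation~\eqref{eq:trunc} to layers $s+1,\dots,d$ only, and evolve the result exactly through the first $s$ layers.
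By Lemma~\ref{lem:trunc} and~\eqref{eq:hyper}, the error in operator norm is at most $2q^\ell\le\eps$.

If $d-s\ge\ell$, the estimate is zero.
Otherwise $d=O_\gamma(L)$ and $s=O_\gamma(\log L)$.
A retained path has at most $3\ell$ active wires at levels $t\ge s$, and at most $2\ell(2s+1)^D$ at each lower level.
Apply Lemma~\ref{lem:sparse} with $m=O_\gamma(L\log^{D+1}L)$.
\end{proof}

A device measures all qubits in each shot, so the errors of its feature estimates are correlated.
Reproducing them requires a sampler.

\begin{theorem}\label{thm:sample}
Consider a chain of any depth in model (P), with any product input, measured in any product basis.
Let $0<\delta\le1/10$ and $L=\ln(n/\delta)$.
The outcome can be sampled within total variation distance $\delta$ in expected time $n\exp(O_\gamma(\sqrt{L\log L}))$.
\end{theorem}
\begin{proof}
Let $s=\lceil\ln(4d)/(2\gamma)\rceil$, so that $p\ge4d$ in~\eqref{eq:hyper}, and put $\eta=6e^{-\gamma(d-2s)/2}$.
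There is a constant $d_0(\gamma)$ such that $d>2s$ and $\eta\le e^{-\gamma d/4}/20$ whenever $d>d_0$.
If $d\le d_0$, the output is a matrix product operator of bond dimension at most $16^{d}$, which we sample exactly in time $O_\gamma(n)$.
Assume $d>d_0$.
The first two steps below follow the approach of~\cite{nelson}.

\emph{Blocks.}
Divide the chain into blocks of $2d$ qubits, the last possibly shorter.
Blocks that are not adjacent have disjoint light cones.
For an outcome $y_i$ on block $i$, which has $b_i$ qubits, let $O_i=2^{b_i}|y_i\rangle\langle y_i|-I$.
Let $u_{i,k}$ be the output expectation of $O_{i-k+1}\cdots O_i$, and let $Z_i$ be that of $\prod_{j\le i}(I+O_j)$.
Thus $Z_i$ is the density of $(y_1,\dots,y_i)$ relative to the uniform distribution.
Expand the product, and group the terms by the maximal run of factors $O_j$ that ends at $i$.
Expectations factor over disjoint light cones, so
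\begin{equation}\label{eq:Z}
Z_i=Z_{i-1}+\sum_{k=1}^iu_{i,k}Z_{i-k-1},\quad Z_0=Z_{-1}=1.
\end{equation}

\emph{Decay.}
We have $\|O_i\|_{p'}\le2^{b_i/p}+1\le3$.
By~\eqref{eq:hyper}, evolving a run of $k$ blocks through the last $s$ layers gives an operator of $2$-norm at most $3^k$.
Each $O_i$ is traceless.
By (ii), each Pauli string of the evolving operator is therefore active in the light cone of every block of the run.
Alternate cones are disjoint, so the string has weight at least $k/2$.
Each of the $d-2s$ middle layers thus multiplies the $2$-norm by at most $e^{-\gamma k/2}$.
The final support has at most $4dk$ qubits, so passing to the operator norm through the first $s$ layers costs a factor of at most $2^k$.
Hence $|u_{i,k}|\le\eta^k$.

\emph{Approximation.}
Let $K=\lfloor4L/(\gamma d)\rfloor$, and set $\hat u_{i,k}=0$ for $k>K$.
For $k\le K$, define $\hat u_{i,k}$ by applying the truncation~\eqref{eq:trunc} to the middle layers and clipping the resulting expectation to $[-\eta^k,\eta^k]$.
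Using Lemma~\ref{lem:trunc} for the middle layers in the previous step shows that $|u_{i,k}-\hat u_{i,k}|\le6^kq^\ell$.
Choose $\ell=O_\gamma(L)$ with $2\cdot12^Kq^\ell\le e^{-L}/9$.
Since also $\sum_{k>K}(2\eta)^k\le e^{-L}/9$, we obtain
\begin{equation}\label{eq:uerr}
\sum_k2^k|u_{i,k}-\hat u_{i,k}|\le\tfrac29e^{-L}.
\end{equation}

For $1\le k\le K$ the network has width and height $O_\gamma(L)$, and $s=O_\gamma(\log L)$.
Each $O_i$ is a difference of two product operators, so the top row needs only two labels per horizontal edge.
A retained path has fewer than $\ell$ active wires at the middle levels, and there are $2s+1$ other levels.
Lemma~\ref{lem:sparse} with $m=O_\gamma(L\log L)$ computes $\hat u_{i,k}$ in time $\exp(O_\gamma(\sqrt{L\log L}))$.

\emph{Sampling.}
By~\eqref{eq:Z}, the conditional densities $r_i=Z_i/Z_{i-1}$ satisfy
\[
r_i=1+\sum_{k=1}^i\frac{u_{i,k}}{r_{i-1}\cdots r_{i-k}},\qquad r_0=1.
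\]
Define $\hat r_i$ by the same recursion with $\hat u$ in place of $u$.
As $\sum_{k\ge1}(2\eta)^k\le1/9$, induction gives $r_i,\hat r_i\in[8/9,10/9]$.
Let $E$ be the maximum of $|r_i-\hat r_i|$ over all $i$ and all outcomes.
The two products of $k$ reciprocals differ by at most $k2^{k+1}E$.
By~\eqref{eq:uerr},
\[
E\le\tfrac29e^{-L}+2E\sum_{k\ge1}k\,10^{-k}\le\tfrac29e^{-L}+\tfrac14E ,
\]
so $E\le e^{-L}=\delta/n$.

Sample the blocks in order, storing the earlier values of $\hat r$.
For block $i$, propose $y_i$ uniformly and accept it with probability $\hat r_i/2$.
This takes at most $9/4$ proposals on average, and each needs at most $K$ values $\hat u_{i,k}$.
The mean of $\hat r_i$ over $y_i$ is within $E$ of one, so the accepted outcome is within total variation distance $E$ of the true conditional law.
There are at most $n$ blocks, which gives total distance at most $\delta$.
\end{proof}

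\subsection{Optimality of the square root}

\begin{theorem}\label{thm:lower}
Fix $\gamma\in(0,1]$ and a nondecreasing function $T$.
Suppose an algorithm estimates the features of all chains in model (P), with Haar-random product inputs, to root-mean-square error $\eps$ using $T(\gamma^{-1}\ln(1/\eps))\poly(n,d)$ bit operations.
It may be randomized and may read its real inputs to any precision.
Then 3-SAT with $\mu$ clauses can be decided with bounded error in time $\poly(\mu,T(500\mu^2))$.
\end{theorem}

In particular, replacing the power $1/2$ in Theorem~\ref{thm:main} for chains by $1/2-c$, with $0<c<1/2$, would solve 3-SAT in time $\exp(O(\mu^{1-2c}))$.
We state a reduction and do not assume the exponential time hypothesis, because a recent preprint, described in~\cite[Sec.~1.3]{tu}, claims to save polylogarithmic factors in the exponent for NP-hard counting problems.
Savings of that size do not affect the conclusion about the power.

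\begin{proof}
We describe the circuit in the order in which it acts on the observable, by $A\mapsto G^\dagger AG$.

\emph{Gates.}
Let $J=|0\rangle\langle1|-|1\rangle\langle0|$ and $V=(I+J)/\sqrt2$, which is unitary.
Let $C_X$ and $C_V$ be the controlled-$X$ and controlled-$V$ gates, with the control written first.
For $\{P,P'\}=\{X,J\}$ and $Q\in\{I,X\}$, they act as
\begin{align*}
C_X:&\quad I\otimes Q\mapsto I\otimes Q,\quad P\otimes Q\mapsto P\otimes QX,\\
C_V:&\quad I\otimes I\mapsto I\otimes I,\quad P\otimes I\mapsto\frac{P\otimes I+P'\otimes J}{\sqrt2}.
\end{align*}
All these coefficients are positive, and neither gate changes whether its control is active.

\emph{First stage.}
Take, in this order, one master qubit, one qubit per variable, one literal qubit per literal occurrence, one selector per occurrence, and one qubit per clause.
There are $n\le10\mu+1$ qubits.
The observable is $X$ on the master.
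Apply
\begin{itemize}
\item $C_V$ from the master to each variable;
\item $C_X$ to each literal qubit from its variable, and also from the master if the literal is negated;
\item $C_V$ from each literal qubit to its selector;
\item $C_X$ from each selector to its clause.
\end{itemize}
Route these gates through the swap network that reverses the chain.
In that network, qubits $i<j$ meet in layer $i+j-2$, at positions $j-i$ and $j-i+1$.
We merge their gate, if any, with their swap.
The depth is $2n-3$, and each qubit meets all earlier qubits before any later one.
So each qubit receives all its gates before it serves as a control, and only the displayed rules are used.

The result is a sum of strings in $\{I,X,J\}$ with positive coefficients, since noise multiplies each string by a positive number.
There is one term for each truth assignment and each selected subset of its true literal occurrences.
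A clause qubit holds $X$ if an odd number of its occurrences is selected, and $I$ otherwise.

\emph{Second stage.}
Swap the master back along the chain, applying $C_V$ from it to every qubit except the clause qubits.
The total depth is less than $3n$.
Let $A$ be the final operator, and put $a=\langle0^n|A|1^n\rangle$.

In each string the master holds $|0\rangle\langle1|\pm|1\rangle\langle0|$.
Gates and noise do not mix these two parts, and only the first contributes to $a$.
On that part, $C_V$ replaces the target factor $Q$ by $QV$, and $\langle0|QV|1\rangle=1/\sqrt2$ for each $Q\in\{I,X,J\}$.
A clause qubit contributes $\langle0|X|1\rangle=1$ or $\langle0|I|1\rangle=0$.
Each noise channel multiplies the contribution of a string by $1$ or by $e^{-\gamma}$.
There are at most $2n$ gates $C_V$ in all.
Hence $a=0$ if the formula is unsatisfiable.
If it is satisfiable, selecting one true occurrence per clause shows that $a\ge2^{-n}e^{-3\gamma n^2}$.

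\emph{Extraction.}
Draw a Haar-random product state $\psi=\bigotimes_j\psi_j$, and let $f(\phi)$ be the feature for the input $\mathrm{diag}(1,e^{i\phi})^{\otimes n}\psi$.
This input is Haar distributed for each $\phi$.
The function $f$ is a trigonometric polynomial of degree at most $n$.
Its coefficient of $e^{in\phi}$ is $a\kappa$, where $\kappa=\prod_j\overline{\psi_j(0)}\psi_j(1)$.
Run the assumed algorithm at $2n+1$ equally spaced angles and take the discrete Fourier transform.
By the triangle inequality, this estimates $a\kappa$ with root-mean-square error at most $\eps$.

Each $|\psi_j(0)|^2$ is uniform on $[0,1]$, so $\mathbb{E}[-\ln|\kappa|]=n$.
By Markov's inequality, $|\kappa|\ge e^{-10n}$ with probability at least $0.9$.
Put $h=2^{-n}e^{-10n-3\gamma n^2}$ and $\eps=h/10$.
The estimation error is less than $h/2$ with probability at least $0.96$.
Comparing the modulus of the estimate with $h/2$ therefore decides the formula with probability at least $0.86$.
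For large $\mu$ we have $\gamma^{-1}\ln(1/\eps)\le4n^2\le500\mu^2$.
The digits of the inputs can be generated on demand with polynomial overhead.
\end{proof}

\subsection{Ensemble models}
A \emph{pipeline} is any classical procedure that uses outputs of the device.
It may include feature estimation, readout mitigation, hyperparameter search, classifier training, ensembling and scoring.

\begin{corollary}\label{cor:pipeline}
Let $0<\delta\le1/10$, and consider circuits of any depth on a chain of $n$ qubits.
In each case below, the device can be replaced by a classical routine so that, under a suitable coupling, the pipeline has identical outputs with probability at least $1-\delta$.
\begin{itemize}
\item[(a)] The pipeline uses at most $S$ shots in model (P), with fixed $\gamma$. Circuits, product inputs and product bases may be chosen adaptively. The routine takes expected time $nS\,(nS/\delta)^{o(1)}$.
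\item[(b)] The pipeline uses the exact features of $N$ fixed circuits in model (U) or (H), with a common random product input, rounded to a uniformly shifted grid of spacing $h\le1$. The routine takes time
\[
O(d)+nN\exp\Bigl(O\bigl(\sqrt{\gamma^{-1}\ln(nN/(h\delta))}\bigr)\Bigr).
\]
\end{itemize}
\end{corollary}
\begin{proof}
Give both pipelines the same classical random seeds.
For (a), replace each shot by Theorem~\ref{thm:sample} with distance $\delta/S$.
While the two histories agree, the next outcomes can be coupled to differ with probability at most $\delta/S$.
A union bound over the shots gives the claim.

For (b), use Theorem~\ref{thm:main} with $\eps=h\delta/(3nN)$.
A feature and its estimate round differently with probability at most $\mathbb{E}|f-\hat f|/h\le\eps/h$.
A union bound over the $3nN$ features gives the claim.
\end{proof}

When the outputs agree, so do the trained classifiers, the mean and logistic-regression ensembles, and their CDR values.
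The diversity between models, to which~\cite{ferenczi} attributes its gain, is retained as well.

\section{Conclusions}\label{sec:conclusion}
In the noise models studied here, the simulability question of~\cite{ferenczi} has a positive answer at every scale.
At a fixed noise rate, computing a feature to accuracy $\eps$ is asymptotically cheaper than collecting the $\eps^{-2}$ shots used to measure it.
Under depolarizing noise, the whole experiment can be reproduced in time almost linear in the number of bits it measures.
Such an experiment on a chain thus has no asymptotic polynomial speedup of any degree in total operations.

These conclusions have limits.
We have not optimized the constants in the exponents, and at present error rates the algorithms may be slower than the hardware.
The models assume independent noise on every qubit in every layer, so they exclude deep noiseless circuits and circuits with selective resets.
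Model (H) also needs the same channel on all qubits of a layer.
Finally, the results do not decide whether the gain measured in~\cite{ferenczi} is statistically significant.

Two questions remain open.
The first is whether Theorem~\ref{thm:main} holds for Heisenberg circuits whose damping rates vary from qubit to qubit.
The second is whether the reduction of Theorem~\ref{thm:lower} can be carried out with Heisenberg gates alone.

\end{document}
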